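\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rt}{\widetilde{\mathbb{R}}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\restate}[2]{\begingroup\def\thetheorem{\ref{#1}}\begin{theorem}#2\end{theorem}\addtocounter{theorem}{-1}\endgroup}

\begin{document}

\begin{abstract}
We show that if a closed spin four-manifold contains $k$ disjoint surfaces which violate the adjunction inequality, then its $Pin(2)$-equivariant Bauer-Furuta invariant behaves as though $b_2^+$ were smaller by $k$. It follows that if a spin structure on $X$ has odd Seiberg-Witten invariant, then $X\# n(S^2\times S^2)$ contains at most $n$ such surfaces. This is sharp for every $n$, and extends a theorem of Brass for $n=1$. It also follows that the $10/8+4$ theorem holds with $b_2^+-k$ in place of $b_2^+$. As an application, we solve a minimal genus problem for disjoint surfaces in all stabilizations of $K3$, $2K3$ and $3K3$. For arbitrarily many $K3$ summands, we show that the expected bound for spheres is equivalent to the simply-connected $11/8$ conjecture.
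\end{abstract}

\title[Disjoint Surfaces in Spin Four-Manifolds]{Disjoint Surfaces and the Adjunction Inequality in Spin Four-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In \cite{Brass}, Brass used involutive Floer homology to define invariants of closed spin four-manifolds. These retain some adjunction information after a connected sum with $S^2\times S^2$, an operation which kills the ordinary Seiberg-Witten invariants. Following that paper, we say that a surface $S$ in a spin four-manifold \textit{violates the adjunction inequality} if
\[[S]^2>\max\{2g(S)-2,0\}.\]
(Four-manifolds and surfaces are smooth, connected and oriented, and surfaces are closed and smoothly embedded.) The main result of \cite{Brass} is the following.

\begin{theorem}[{\cite[Theorem 1.8]{Brass}}]\label{brass}
Let $(X,\fs)$ be a closed spin four-manifold with $b_2^+(X)\geq 3$. If $X\#(S^2\times S^2)$ contains two disjoint surfaces which violate the adjunction inequality, then $SW_{X,\fs}=0$ mod $2$.
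\end{theorem}

The proof is tied to a single stabilization, because $S^2\times S^2$ acts on involutive Floer homology by a variable $Q$ with $Q^2=0$. In this paper, we treat any number of surfaces in any closed spin four-manifold. We work with the $Pin(2)$-equivariant Bauer-Furuta invariant $f_X$. This is a map of sphere bundles over the Picard torus, whose target exceeds its source by $b_2^+(X)$ copies of the sign representation $\Rt$ and whose spinorial part has index $D_X$. We call it a \textit{monopole map of type $(D_X,b_2^+(X))$} (see Definition~\ref{monmap}). Each violating surface allows us to remove one copy of $\Rt$.

\begin{theorem}\label{desusp}
Let $(X,\fs)$ be a closed spin four-manifold containing $k$ disjoint surfaces which violate the adjunction inequality. Then $f_X$ is stably homotopic to $\iota_k\circ\gamma$, where $\gamma$ is a monopole map of type $(D_X,b_2^+(X)-k)$ and $\iota_k$ is the inclusion which adds $\Rt^k$ to the target.
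\end{theorem}

Our first consequence extends Theorem~\ref{brass} to every number of stabilizations and every positive value of $b_2^+$.

\begin{theorem}\label{stable}
Let $(X,\fs)$ be a closed spin four-manifold with $b_2^+(X)\geq 1$, and let $n\geq 0$. If $X\# n(S^2\times S^2)$ contains $n+1$ disjoint surfaces which violate the adjunction inequality, then $SW_{X,\fs}=0$ mod $2$.
\end{theorem}

The conclusion includes the invariants with insertions from $H_1(X)$, and both chambers if $b_2^+(X)=1$. The number $n+1$ cannot be lowered, since the diagonals of the $n$ summands are disjoint spheres of square $2$. By the computations in \cite{Baraglia}, the mod $2$ invariant is nonzero for homotopy $K3$ surfaces, for $T^4$, and for certain Kodaira and hyperelliptic surfaces. In each of these cases the maximal number of disjoint violating surfaces after $n$ stabilizations is therefore exactly $n$.

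Our second consequence requires no hypothesis on Seiberg-Witten invariants. Set $\nu(1)=3$, and for $p\geq 2$ set
\[\nu(p)=\begin{cases}2p+2 & p\equiv 1,2,5,6 \pmod 8,\\ 2p+3 & p\equiv 3,4,7\pmod 8,\\ 2p+4 & p\equiv 0\pmod 8.\end{cases}\]
Furuta \cite{Furuta} and Hopkins-Lin-Shi-Xu \cite{HLSX} proved that a closed spin four-manifold of signature $-16p<0$ has $b_2^+\geq\nu(p)$. We strengthen this as follows.

\begin{theorem}\label{teneight}
Let $X$ be a closed spin four-manifold with $\sigma(X)=-16p<0$. If $X$ contains $k$ disjoint surfaces which violate the adjunction inequality, then
\[b_2^+(X)\geq k+\nu(p).\]
\end{theorem}

Write $X_{m,n}=mK3\# n(S^2\times S^2)$.

\begin{corollary}\label{count}
For $m\in\{1,2,3\}$ and all $n\geq0$, the maximal number of disjoint surfaces in $X_{m,n}$ which violate the adjunction inequality is exactly $n$.
\end{corollary}
\begin{proof}
We have $b_2^+(X_{m,n})=3m+n$, and $\nu(m)=3m$ for these $m$. So Theorem~\ref{teneight} gives the upper bound, and the diagonal spheres attain it.
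\end{proof}

For primitive systems of classes, this count is the only obstruction to finding disjoint representatives of prescribed genera.

\begin{theorem}\label{genus}
Let $m\in\{1,2,3\}$, $n\geq1$ and $k<3m+n$. Let $\alpha_1,\dots,\alpha_k$ be pairwise orthogonal classes of nonnegative square which form part of a basis of $H_2(X_{m,n};\Z)$, and let $g_1,\dots,g_k\geq 0$. The $\alpha_i$ are represented by disjoint surfaces of genera $g_i$ if and only if $2g_i-2<\alpha_i^2$ for at most $n$ values of $i$.
\end{theorem}

One would like Corollary~\ref{count} to hold for all $m$. We do not prove this. For $m\geq4$, Theorem~\ref{teneight} only places the maximum between $n$ and $n+3m-\nu(m)$. The following theorem explains the difficulty.

\begin{theorem}\label{eleven}
The following statements are equivalent.
\begin{itemize}
\item[(a)] Every closed simply-connected spin four-manifold satisfies $b_2\geq\frac{11}{8}|\sigma|$.
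\item[(b)] For all $m,n\geq0$, the manifold $X_{m,n}$ contains at most $n$ disjoint spheres of positive square.
\end{itemize}
Moreover, (b) for a single $m$ and all $n$ implies (a) in signature $-16m$.
\end{theorem}

Thus Corollary~\ref{count} covers exactly those $m\geq1$ for which the $11/8$ conjecture is known.

Several earlier results are special cases or close relatives of ours. For one surface and $b_1=0$, Furuta, Kametani, Matsue and Minami \cite{FKMM} deduced the adjunction inequality from the nonexistence of $Pin(2)$-maps (see also \cite{FKM}). Together with \cite{HLSX}, their argument gives the case $k=1$ of Theorem~\ref{teneight}. At the other extreme, Strle \cite{Strle} obstructed configurations of $b_2^+$ disjoint surfaces, which gives the bound $n+2$ in $K3\#n(S^2\times S^2)$. Konno \cite{Konno1,Konno2} reproved and extended Strle's results using families of metrics. Spheres can also be studied with the orbifold $10/8$ theorem \cite{Acosta,FF}.

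Our proof borrows from Baraglia \cite{Baraglia} the use of a sphere of perturbations on which charge conjugation acts antipodally. Its analytic core is a noncompact version of Witten's argument for K\"ahler surfaces \cite{Witten}. This replaces the description of monopoles on circle bundles by Mrowka, Ozsv\'ath and Yu \cite{MOY}, where the same threshold $2g-2$ appears.

\subsection{Outline of the Paper}
In section 2, we collect the facts about monopole maps that we need. In section 3, we construct a metric and a $(k-1)$-sphere of perturbations for which the Seiberg-Witten equations have no solutions. In section 4, we deduce Theorems~\ref{desusp} and~\ref{teneight}. In section 5, we prove Theorem~\ref{stable}. Section 6 concerns the manifolds $X_{m,n}$ and contains the proofs of Theorems~\ref{genus} and~\ref{eleven}.

\section{Background on Seiberg-Witten Theory}

\subsection{The Seiberg-Witten Equations}
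We use the conventions of \cite{KM}. On a Riemannian spin four-manifold, a $\text{spin}^c$ connection is the sum of the spin connection and $ia$, for a real $1$-form $a$. We write $\nabla_a$ and $D_a$ for its covariant derivative and Dirac operator. For a positive spinor $\phi$, define a real self-dual form $q(\phi)$ by $\rho(iq(\phi))=(\phi\phi^*)_0$, where $\rho$ is Clifford multiplication. The equations perturbed by a real self-dual form $\eta$ are
\begin{equation}\label{SW}
D_a\phi=0,\qquad d^+a=q(\phi)+\eta.
\end{equation}
If $s$ is the scalar curvature, the Weitzenb\"ock formula shows that every solution satisfies
\begin{equation}\label{Weitz}
\nabla_a^*\nabla_a\phi+\tfrac14 s\phi+\tfrac12|\phi|^2\phi+\rho(i\eta)\phi=0.
\end{equation}

\subsection{Monopole Maps}
Let $G=Pin(2)=S^1\cup jS^1\subset\HH$, and let $\Rt$ be the sign representation of $G/S^1$. For a closed spin four-manifold $X$, let $\T=H^1(X;\R)/2\pi H^1(X;\Z)$, with $S^1$ acting trivially and $j$ acting by inversion. A \textit{Quaternionic bundle} over $\T$ is a complex vector bundle with an antilinear lift of $j$ whose square is $-1$. It is a $G$-bundle, with $S^1$ acting by scalars. We write $KQ(\T)$ for the Grothendieck group of such bundles, and $S^W$ for the fiberwise one-point compactification of a bundle $W$.

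\begin{definition}\label{monmap}
Let $D\in KQ(\T)$ and $b\geq0$. A \textup{monopole map of type $(D,b)$} is a $G$-map $f:S^{V\oplus U}\to S^{V'\oplus U'}$ over $\T$, preserving the sections at infinity, such that:
\begin{itemize}
\item[(1)] $V$ and $V'$ are Quaternionic bundles with $V-V'=D$;
\item[(2)] $U\subset U'$ are trivial bundles with fibers $\Rt^l\subset\Rt^{l+b}$ for some $l$;
\item[(3)] $f$ restricts to the inclusion on $S^U$.
\end{itemize}
\end{definition}

We allow monopole maps to be suspended by Quaternionic bundles and by $\Rt$. A map which satisfies (3) only up to equivariant homotopy can be homotoped to satisfy it exactly, and we do this without comment.

We recall the construction of $f_X$ from \cite{Furuta,BF}; see also \cite[Sections 2 and 3]{Baraglia}. For $a_0$ harmonic and $a$ coexact, put
\[\mu(a_0,a,\phi)=\big(D_{a_0+a}\phi,\ d^+a-q(\phi)\big).\]
After taking Sobolev completions and dividing by based harmonic gauge transformations, this is a $G$-map $\mu:\mathcal W\to\mathcal W'$ of Hilbert bundles over $\T$. Here $j$ acts on forms by $-1$. The map has the following properties.
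\begin{itemize}
\item[(M1)] We have $\mu=\ell+c$, where $\ell=(D_{a_0},d^+)$ is linear Fredholm, and $c$ takes bounded sets to relatively compact sets and vanishes when $\phi=0$. In particular, $\mu$ is proper on closed bounded sets.
\item[(M2)] Preimages under $\mu$ of bounded sets are bounded.
\item[(M3)] There are finite-rank invariant subbundles $W'=V'\oplus U'\subset\mathcal W'$, transverse to $\ell$, whose orthogonal projections $p_{W'}$ converge strongly to the identity. We may require $U'$ to contain any given finite-dimensional space of self-dual forms.
\end{itemize}
Set $W=\ell^{-1}(W')=V\oplus U$ and $\mu_W=\ell+p_{W'}c$. The operator $d^+$ identifies $U$ with a subspace of $U'$ of codimension $b_2^+(X)$. The class $D_X=V-V'$ is the index of the family of Dirac operators, and its fiber over $0\in\T$ is $-\sigma(X)/16$ copies of $\HH$.

Let $B\subset W$ be a closed disk bundle, $F:B\to W'$ a $G$-map over $\T$, and $\chi:B\to[0,1]$ a continuous invariant function vanishing on $\partial B$. If $F$ has no zero on the frontier of $\{\chi>0\}$, then $F/\chi$ extends by $\infty$ to a continuous map $S^W\to S^{W'}$. The Bauer-Furuta invariant $f_X$ is the stable class of $\mu_W/\chi$. Here one takes $B$ of large radius, then $W'$ large, and then any $\chi$ equal to $1$ on the zeros of $\mu_W$ in $B$. It is a monopole map of type $(D_X,b_2^+(X))$.

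\subsection{Mod 2 Invariants of Monopole Maps}\label{swsec}
All cohomology in this subsection and in section 5 has $\Z_2$ coefficients. Let $f:S^W\to S^{W'}$ be a monopole map with $b>0$, and let $h\in U'\setminus U$. The Thom class of the normal bundle of the constant section $h$ defines
\[\tau^h\in H^*_{S^1}(S^{W'},S^U).\]
This class lifts the Thom class of $W'$, and $f^*\tau^h=0$ if the image of $f$ misses the section $h$. Remove an invariant tubular neighborhood of $S^U$ from $S^W$, and let $\mathcal Y$ be the quotient of what remains by $S^1$. Then $H^*_{S^1}(S^W,S^U)\cong H^*(\mathcal Y,\partial\mathcal Y)$. With $x$ the generator of $H^2_{S^1}(pt)$, define $SW_f^h(x^r)\in H^*(\T)$ by
\begin{equation}\label{swdef}
\langle \xi\, SW^h_f(x^r),[\T]\rangle=\langle \xi\, x^r f^*\tau^h,[\mathcal Y,\partial\mathcal Y]\rangle\quad\text{for all }\xi\in H^*(\T).
\end{equation}
These classes are unchanged by suspension, and depend on $h$ only through its component in $U'\setminus U$. For $f=f_X$ they are the mod $2$ Seiberg-Witten invariants of $(X,\fs)$, with all insertions from $H_1(X)$, in the chamber of $h$ \cite{BK}, \cite[Section 2]{Baraglia}. We will use the following simple type theorem.

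\begin{theorem}[{\cite[Theorem 1.1]{Baraglia}}]\label{simple}
If $(X,\fs)$ is a closed spin four-manifold with $b_2^+(X)>0$, then $SW^h_{f_X}(x^r)=0$ for all $r>0$.
\end{theorem}

\subsection{Furuta-Mahowald Classes}
A \textit{Furuta-Mahowald class of level $(p,b)$} is a stable $G$-map $S^{\HH^p}\to S^{\Rt^b}$ whose restriction to $S^0$ is stably homotopic to the inclusion.

\begin{theorem}[\cite{Furuta} for $p=1$, \cite{HLSX} for $p\geq2$]\label{FM}
If $p\geq1$ and a Furuta-Mahowald class of level $(p,b)$ exists, then $b\geq\nu(p)$.
\end{theorem}

\section{A Vanishing Theorem for Disjoint Surfaces}

The goal of this section is the following result.

\begin{theorem}\label{vanish}
Let $(X,\fs)$ be a closed spin four-manifold containing disjoint surfaces $S_1,\dots,S_k$ which violate the adjunction inequality. There are a metric on $X$ and linearly independent self-dual forms $\eta_1,\dots,\eta_k$ such that, for every unit vector $\lambda\in\R^k$, the equations \eqref{SW} with $\eta=\sum\lambda_i\eta_i$ have no solution, reducible or irreducible.
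\end{theorem}

The idea is to give a neighborhood of each $S_i$ a K\"ahler metric which closes up in a cone point, and to shrink the rest of $X$ towards the cone points.

\subsection{Construction of the K\"ahler Model}
Let $\Sigma$ be a closed Riemann surface, and let $\pi:M\to\Sigma$ be the total space of a holomorphic line bundle of degree $N>0$. Choose a Hermitian metric on this bundle whose curvature $F$ makes $\omega_\Sigma=iF$ positive, and let $g_\Sigma$ be the metric with K\"ahler form $\omega_\Sigma$. Away from the zero section $\Sigma$, put $t=\log|v|$ and let $\vartheta$ be the real connection form. Then $dt+i\vartheta$ has type $(1,0)$ and $d\vartheta=-\pi^*\omega_\Sigma$.

Following Calabi's ansatz, choose a smooth function $u>0$ with $u'<0$ such that $u(t)=5-e^{2t}$ for $t\leq-2$ and $u(t)=\frac12e^{-2t}$ for $t\geq-1$. Define
\[\omega=-d(u\vartheta)=-u'\,dt\wedge\vartheta+u\,\pi^*\omega_\Sigma.\]
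This is a closed positive $(1,1)$-form on $M\setminus\Sigma$. Near $\Sigma$ it equals $5\pi^*\omega_\Sigma+d(|v|^2\vartheta)$, so it extends to a K\"ahler form on $M$. For $t\geq-1$ the K\"ahler metric is the cone
\[e^{-2t}(dt^2+g_Y),\qquad g_Y=\vartheta^2+\tfrac12\pi^*g_\Sigma,\]
over the unit circle bundle $Y$. The missing vertex is at $t=+\infty$.

Let $M_t$ denote the compact disk bundle $\{|v|\leq e^t\}$. The quantities $\int s^2$ and $\int|d\chi|^4$, and the $L^2$ norm of a $2$-form, are scale invariant in dimension four. More precisely:
\begin{itemize}
\item[(C1)] $\int_{M_t}s^2\leq C(1+t)$ for $t\geq0$.
\item[(C2)] If $\chi=\chi(t)$ is constant for $t\leq0$, then $\int_M|d\chi|^4=\operatorname{vol}(Y)\int|\chi'|^4dt$.
\item[(C3)] On $\{t\geq0\}$, the $L^2$ norm of a $2$-form may be computed in the metric $dt^2+g_Y$.
\end{itemize}
Finally, fix a nonzero smooth function $\zeta\geq0$ supported in $M_{-1}$, and put $\eta_M=\zeta\omega$. This form is self-dual.

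\subsection{Solutions on the Model}

\begin{proposition}\label{liouville}
Suppose that $N>2g(\Sigma)-2$ and that $M$ is given a spin structure. Let $\lambda\in\R$, and let $(a,\phi)$ be a smooth solution of \eqref{SW} on $M$ with $\eta=\lambda\eta_M$. Assume that
\begin{equation}\label{growth}
\int_{M_t}\big(|\phi|^4+|da|^2\big)\leq C(1+t)\quad\text{for all }t\geq0.
\end{equation}
Then $\phi=0$ and $\lambda=0$.
\end{proposition}

\begin{proof}
The spin structure is given by a square root $\Theta$ of the canonical bundle $K$, and $\phi=(\alpha,\beta)\in\Omega^{0,0}(\Theta)\oplus\Omega^{0,2}(\Theta)$. Let $\dbar_a$ and $F_a$ be the Dolbeault operator and curvature of the connection on $\Theta$ determined by $a$. Since $\eta$ has type $(1,1)$, the equations imply (see \cite[Chapter 7]{Morgan})
\[\dbar_a\alpha+\dbar_a^*\beta=0,\qquad F_a^{0,2}=\tfrac12\overline\alpha\beta.\]
Applying $\dbar_a$ to the first equation gives $\dbar_a\dbar_a^*\beta+\frac12|\alpha|^2\beta=0$.

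Let $\chi_0:\R\to[0,1]$ be a smooth function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $T\geq1$, put $\chi=\chi_0(t/T)$. Pair the last equation with $\chi^2\beta$ and integrate by parts:
\[\int\chi^2\big(|\dbar_a^*\beta|^2+\tfrac12|\alpha|^2|\beta|^2\big)\leq C\int\chi\,|d\chi|\,|\beta|\,|\dbar_a^*\beta|.\]
We absorb the factor $\chi|\dbar_a^*\beta|$ into the left side, and then use (C2) and \eqref{growth}:
\[\int_{M_T}\big(|\dbar_a^*\beta|^2+|\alpha|^2|\beta|^2\big)\leq C\Big(\int|d\chi|^4\Big)^{1/2}\Big(\int_{M_{2T}}|\beta|^4\Big)^{1/2}\leq CT^{-3/2}T^{1/2}.\]
Letting $T\to\infty$, we find that $\dbar_a^*\beta=0$ and $\overline\alpha\beta=0$. Hence $F_a^{0,2}=0$ and $\dbar_a\alpha=0$. So $\dbar_a$ is a holomorphic structure on $\Theta$, and $\alpha$ and $\overline\beta$ are holomorphic sections of $\Theta$ and $K\otimes\Theta^{-1}$.

On $\Sigma$, both bundles have degree
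\[\tfrac12\deg K|_\Sigma=\tfrac12\big(2g(\Sigma)-2-N\big)<0.\]
A nonzero holomorphic section of either bundle would vanish to some finite order $r\geq0$ along $\Sigma$. Its leading term would be a nonzero holomorphic section of a line bundle on $\Sigma$ of degree $\frac12\deg K|_\Sigma-rN<0$. This is impossible, so $\phi=0$.

We now have $d^+a=\lambda\zeta\omega$. The form $\omega_T=-d\big(\chi_0(t-T+1)\,u\vartheta\big)$ equals $\omega$ on $M_T\setminus\Sigma$. It therefore extends to a closed form on $M$, supported in $M_{T+1}$. By (C3), its $L^2$ norm on $\{T\leq t\leq T+1\}$ is $O(e^{-2T})$. Stokes' theorem and \eqref{growth} give
\[0=\int_M da\wedge\omega_T=\lambda\int_M\zeta\,\omega\wedge\omega+O\big(e^{-2T}T^{1/2}\big).\]
Letting $T\to\infty$ shows that $\lambda=0$.
\end{proof}

\subsection{Shrinking the Complement}
Let $X$ and $S_1,\dots,S_k$ be as in Theorem~\ref{vanish}. Identify disjoint open tubular neighborhoods of the $S_i$, preserving orientations, with models $M^i$ of degree $[S_i]^2$. Let $X^\circ$ be the complement of the interiors of the disk bundles $M^i_0$. Fix a metric $g^\circ$ on $X^\circ$ which equals the cone metric on each collar $\{0\leq t\leq1\}$.

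For $R\geq1$, translation by $R$ in $t$ is an isometry from such a collar, with metric $e^{-2R}g^\circ$, onto $\{R\leq t\leq R+1\}\subset M^i$. We may therefore form the smooth Riemannian manifold
\[X_R=(X^\circ,e^{-2R}g^\circ)\cup M^1_R\cup\dots\cup M^k_R.\]
Stretching the collars identifies $X_R$ with $X$, so that $\fs$ restricts on $M_R^i$ to a spin structure of $M^i$ which is independent of $R$. Put $\eta_i=\eta_{M^i}$. By (C1) and scale invariance,
\begin{equation}\label{totals}
\int_{X_R}s^2\leq C(1+R).
\end{equation}

\begin{lemma}\label{estimate}
There is a constant $C$ with the following property. For every $R\geq1$, every unit vector $\lambda\in\R^k$ and every solution $(a,\phi)$ of \eqref{SW} on $X_R$ with $\eta=\sum\lambda_i\eta_i$,
\[\int_{M^i_t}\big(|\phi|^4+|da|^2\big)\leq C(1+t)\quad\text{for all $i$ and all }0\leq t\leq R-1.\]
\end{lemma}

\begin{proof}
All constants below are independent of $R$, $t$, $\lambda$ and the solution. Let $\chi\geq0$ be a smooth function on $X_R$. Pair \eqref{Weitz} with $\chi^4\phi$ and integrate by parts. The cross term is bounded by
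\[4\chi^3|d\chi||\phi||\nabla_a\phi|\leq\chi^4|\nabla_a\phi|^2+4\chi^2|d\chi|^2|\phi|^2,\]
so that
\[\int\chi^4|\phi|^4\leq C\int\chi^2|\phi|^2\big(\chi^2|s|+\chi^2|\eta|+|d\chi|^2\big).\]
By the Cauchy-Schwarz inequality,
\begin{equation}\label{L4}
\int\chi^4|\phi|^4\leq C\int\big(\chi^4(s^2+|\eta|^2)+|d\chi|^4\big).
\end{equation}

We apply this twice. First take $\chi=1$. Since $X_R$ is closed, \eqref{totals} gives
\begin{equation}\label{global}
\int_{X_R}|da|^2=2\int_{X_R}|d^+a|^2\leq C(1+R).
\end{equation}
Next take $\chi$ to be a translate of $\chi_0$ which equals $1$ on $M^i_t$ and is supported in $M^i_{t+1}$. By (C1) and (C2),
\begin{equation}\label{plus}
\int_{M^i_t}\big(|\phi|^4+|d^+a|^2\big)\leq C(1+t).
\end{equation}

It remains to bound $\mathcal E(t)=\int_{M^i_t}|da|^2$, which we do by a hole-filling argument. There is a constant $\kappa>0$ such that every $1$-form $y$ on $(Y,g_Y)$ satisfies
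\[\Big|\int_Y y\wedge dy\Big|\leq\kappa^{-1}\int_Y|dy|^2.\]
Indeed, neither side changes when $y$ is replaced by its coexact part, and for coexact forms this follows from the Poincar\'e inequality. We apply it to the restriction of $a$ to $\partial M^i_t$, for which $\int_Y|dy|^2\leq\mathcal E'(t)$ by (C3). With Stokes' theorem and \eqref{plus}, we obtain
\[\mathcal E(t)=2\int_{M^i_t}|d^+a|^2-\int_{\partial M^i_t}a\wedge da\leq C(1+t)+\kappa^{-1}\mathcal E'(t).\]
Equivalently, $(e^{-\kappa t}\mathcal E)'\geq-\kappa C(1+t)e^{-\kappa t}$. Integrating from $t$ to $T=R-1$ gives
\[\mathcal E(t)\leq e^{-\kappa(T-t)}\mathcal E(T)+C(1+t).\]
By \eqref{global}, $\mathcal E(T)\leq C(2+t+(T-t))$. Since $re^{-\kappa r}$ is bounded for $r\geq0$, we conclude that $\mathcal E(t)\leq C(1+t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vanish}]
We claim that $X_R$ has the required property for large $R$. If not, there are $R_n\to\infty$, unit vectors $\lambda^{(n)}$, and solutions $(a_n,\phi_n)$ on $X_{R_n}$. After passing to a subsequence, $\lambda^{(n)}$ converges to a unit vector $\lambda$. Fix $i$ with $\lambda_i\neq0$, and write $M=M^i$.

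The standard compactness argument now applies on each $M_t$. By \eqref{Weitz}, we have $d^*d|\phi_n|^2\leq C_t|\phi_n|^2$ on $M_{t+1}$. The mean value inequality and Lemma~\ref{estimate} then bound $\phi_n$, and hence $d^+a_n$, uniformly on $M_t$. After a gauge transformation on $M_t$, the form $a_n$ is coclosed, has zero normal component, and has harmonic part in a fixed compact set. The bound on $da_n$ from Lemma~\ref{estimate} then bounds $a_n$ in $L^2_1(M_t)$. Elliptic estimates for $d^*+d^+$ and the Dirac operator give interior $L^p_1$ bounds on $a_n$ and $\phi_n$ for every finite $p$, and then interior bounds on all derivatives.

By a diagonal argument, a subsequence converges smoothly, up to gauge, on every $M_t$. Each $M_t$ is a deformation retract of $M$, so the gauge transformations relating these limits extend, and the limits patch to a solution on $M$ with perturbation $\lambda_i\eta_M$. It satisfies \eqref{growth} by Lemma~\ref{estimate}. Proposition~\ref{liouville} gives $\lambda_i=0$, a contradiction.
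\end{proof}

\section{Desuspension of the Bauer-Furuta Invariant}

We may now prove Theorem~\ref{desusp}.

\restate{desusp}{Let $(X,\fs)$ be a closed spin four-manifold containing $k$ disjoint surfaces which violate the adjunction inequality. Then $f_X$ is stably homotopic to $\iota_k\circ\gamma$, where $\gamma$ is a monopole map of type $(D_X,b_2^+(X)-k)$ and $\iota_k$ is the inclusion which adds $\Rt^k$ to the target.}

\begin{proof}
Use the metric from Theorem~\ref{vanish}, and let $E\cong\Rt^k$ be the span of the $\eta_i$. Write $S(E)$ and $B(E)$ for its unit sphere and closed unit ball with respect to this basis, regarded as trivial bundles over $\T$. By Theorem~\ref{vanish} and elliptic regularity, the image of $\mu$ is disjoint from $S(E)$. Taking $\phi=0$ shows in particular that $E\cap\operatorname{im}d^+=0$.

By (M2), there is a closed disk bundle $\mathcal B\subset\mathcal W$ containing $\mu^{-1}(B(E))$ in its interior. By (M1), the sets $\mu(\mathcal B)$ and $\mu(\partial\mathcal B)$ are closed. They therefore lie at positive distance from the compact sets $S(E)$ and $B(E)$, respectively. Since $c(\mathcal B)$ is relatively compact, $p_{W'}c\to c$ uniformly on $\mathcal B$. So if $W'\supset E$ is large enough and $B=\mathcal B\cap W$, then
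\[\mu_W(B)\cap S(E)=\emptyset,\qquad\mu_W(\partial B)\cap B(E)=\emptyset.\]

Write $U'=U''\oplus E$ with $d^+U\subset U''$, and let $P:W'\to W''=V'\oplus U''$ be the projection along $E$. The zero set of $P\mu_W$ in $B$ is $\mu_W^{-1}(E)\cap B$. It is the disjoint union of two compact invariant sets: the set $Z_{\rm in}$ mapped inside $S(E)$, and the set $Z_{\rm out}$ mapped outside $S(E)$. Moreover, $Z_{\rm in}$ is disjoint from $\partial B$. Choose a continuous invariant function $\chi:B\to[0,1]$ which equals $1$ on $Z_{\rm in}$ and has support disjoint from $Z_{\rm out}\cup\partial B$. Then
\[\gamma=P\mu_W/\chi:S^W\longrightarrow S^{W''}\]
is a well-defined $G$-map.

On $U$ we have $\gamma(a)=d^+a/\chi(a)$, with $\chi(0)=1$. Interpolating linearly from $\chi$ to $1$ gives an equivariant homotopy from $\gamma|_{S^U}$ to the linear inclusion. Hence $\gamma$ is a monopole map of type $(D_X,b_2^+(X)-k)$.

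Finally, for $r\in[0,1]$, every zero of $F_r=P\mu_W+r(1-P)\mu_W$ is a zero of $P\mu_W$. So $F_r/\chi$ is a homotopy from $\iota_k\circ\gamma$ to $\mu_W/\chi$. The latter represents $f_X$, because the zeros of $\mu_W$ in $B$ lie in $Z_{\rm in}$.
\end{proof}

\restate{teneight}{Let $X$ be a closed spin four-manifold with $\sigma(X)=-16p<0$. If $X$ contains $k$ disjoint surfaces which violate the adjunction inequality, then $b_2^+(X)\geq k+\nu(p)$.}

\begin{proof}
Put $b=b_2^+(X)-k$. Restricting $\gamma$ to the fiber over $0\in\T$ gives a pointed $G$-map
\[S^{\HH^{r+p}\oplus\Rt^l}\longrightarrow S^{\HH^r\oplus\Rt^{l+b}}\]
which is the inclusion on $S^{\Rt^l}$. The sphere $S^{\HH^r\oplus\Rt^l}$ is obtained from $S^{\Rt^l}$ by attaching free cells $G\times D^i$ with $i\leq4r+l-1$, and $\pi_i$ of the target vanishes in this range. The restriction of our map to $S^{\HH^r\oplus\Rt^l}$ is therefore equivariantly homotopic to the inclusion. So we have a Furuta-Mahowald class of level $(p,b)$, and Theorem~\ref{FM} gives $b\geq\nu(p)$.
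\end{proof}

\section{Stable Adjunction for Any Number of Stabilizations}

To prove Theorem~\ref{stable}, we compare $f_X$ with the map which Theorem~\ref{desusp} produces on the stabilized manifold. This requires two lemmas. The first is an instance of excision for the index.

\begin{lemma}\label{index}
Let $X'=X\#n(S^2\times S^2)$. Under the natural identification of Picard tori, $D_{X'}=D_X$ in $KQ(\T)$.
\end{lemma}

\begin{proof}
The index class does not depend on the metric. It is also unchanged if we replace the harmonic forms $a_0$ by closed representatives, depending linearly on the class, which vanish on the ball where the connected sum is formed.

Let $Z=\#n(S^2\times S^2)$, and give $X=X\#S^4$ and $Z=S^4\#Z$ cylindrical necks $S^3\times[0,1]$. Cutting the two necks and regluing them crosswise turns $X\sqcup Z$ into $X'\sqcup S^4$. A spinor on the two necks is a pair of spinors on $S^3\times[0,1]$. As in \cite{Bauer}, rotate this pair through an angle which increases from $0$ to $\pi/2$ along the neck. This identifies the spinors on $X\sqcup Z$ with those on $X'\sqcup S^4$, and intertwines the two families of Dirac operators up to a term of order zero. The rotation is real, so it commutes with $G$. Hence $D_X+D_Z=D_{X'}+D_{S^4}$. The families on $Z$ and $S^4$ are constant over $\T$, and have index zero because these manifolds have signature zero.
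\end{proof}

The second lemma is a form of the mod $2$ rigidity discovered by Morgan and Szab\'o \cite{MS} and established in general by Baraglia \cite{Baraglia}. We include a direct proof of the version we need.

\begin{lemma}\label{rigid}
Let $f_0,f_1:S^{V\oplus U}\to S^{V'\oplus U'}$ be monopole maps with the same source and target, and let $h\in U'\setminus U$. Then $SW^h_{f_0}(1)=SW^h_{f_1}(1)$.
\end{lemma}

\begin{proof}
Write $W=V\oplus U$ and $W'=V'\oplus U'$. We use Borel cochains, with $EG$ serving as the universal space for both $G$ and $S^1$. Let $z$ be a cocycle representing the $G$-equivariant Thom class of $W'$. Since $f_0=f_1$ on $S^U$, the cocycle $f_1^*z-f_0^*z$ defines a class
\[\delta\in H_G^*(S^W,S^U).\]
After restricting to $S^1$, we can write $z=z^h+dy$, where $z^h$ vanishes on $S^U$ and represents $\tau^h$. The cochain $f_1^*y-f_0^*y$ also vanishes on $S^U$. So $\delta$ restricts to $f_1^*\tau^h-f_0^*\tau^h\in H_{S^1}^*(S^W,S^U)$.

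The torus $\T$ is a product of circles on which $j$ acts by reflection. Each circle has a fixed point, so the generator of its first cohomology extends to the Borel construction. Hence every $\xi\in H^*(\T)$ lifts to a class in $H^*_{G/S^1}(\T)$.

The group $G$ acts freely on $S^W\setminus S^U$, because every element of $jS^1$ squares to $-1$. So $j$ is a free involution of $\mathcal Y$, and the class $\xi(f_1^*\tau^h-f_0^*\tau^h)$ is pulled back from $H^*(\mathcal Y/j,\partial\mathcal Y/j)$. A class pulled back along a double cover evaluates to zero on the mod $2$ fundamental class. The lemma follows from \eqref{swdef}.
\end{proof}

\restate{stable}{Let $(X,\fs)$ be a closed spin four-manifold with $b_2^+(X)\geq 1$, and let $n\geq 0$. If $X\# n(S^2\times S^2)$ contains $n+1$ disjoint surfaces which violate the adjunction inequality, then $SW_{X,\fs}=0$ mod $2$.}

\begin{proof}
Apply Theorem~\ref{desusp} to $X\#n(S^2\times S^2)$ with $k=n+1$. By Lemma~\ref{index}, we obtain a monopole map $\gamma$ of type $(D_X,b_2^+(X)-1)$. Then $f_1=\iota_1\circ\gamma$ has the same type as $f_X$, so after suspending both maps we may assume that they have the same source and target.

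The image of $f_1$ lies in $S^{V'\oplus U''}$ for a hyperplane $U''\subset U'$ containing $U$. Choose $h\in U'\setminus U''$. Then $f_1$ misses both sections $\pm h$, so $SW^{\pm h}_{f_1}(1)=0$. By Lemma~\ref{rigid}, $SW_{f_X}^{\pm h}(1)=0$. The points $\pm h$ represent all the chambers, and the remaining invariants vanish by Theorem~\ref{simple}.
\end{proof}

The theorem also gives a quantitative statement for surfaces which intersect.

\begin{corollary}
Suppose that $(X,\fs)$ is a closed spin four-manifold with $b_2^+(X)\geq1$ and $SW_{X,\fs}\neq0$ mod $2$. Let $S_1,S_2\subset X\#(S^2\times S^2)$ be transverse surfaces with $[S_1]\cdot[S_2]=0$ which both violate the adjunction inequality. Then
\[|S_1\cap S_2|\geq[S_1]^2+[S_2]^2-2g(S_1)-2g(S_2)+2.\]
\end{corollary}

\begin{proof}
A pair of oppositely signed intersection points can be removed by adding a handle to whichever surface we choose. The surface $S_i$ still violates the adjunction inequality after receiving up to $\frac12[S_i]^2-g(S_i)$ handles. If the stated bound failed, we could therefore make the two surfaces disjoint while both still violate it.
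\end{proof}

We remark that the restriction to spin structures and the reduction mod $2$ are both necessary in Theorem~\ref{stable}. The elliptic surface $E(4)$ is spin, with Seiberg-Witten invariant $\pm2$ at its spin structure and $\pm1$ at its canonical class \cite[Chapter 3]{GS}. By Wall's stabilization theorem \cite{Wall2}, $E(4)\#n(S^2\times S^2)\cong X_{2,n+1}$ for large $n$, and this manifold contains $n+1$ disjoint spheres of square $2$.

\section{Connected Sums of $K3$ Surfaces}

\subsection{Minimal Genus for Disjoint Surfaces}
We first use a standard construction to handle spheres of square zero. It shows that Theorems~\ref{desusp}, \ref{stable} and~\ref{teneight} also allow such spheres, provided that the homology classes are independent.

\begin{lemma}\label{zero}
Let $S_1,\dots,S_k$ be disjoint surfaces in a closed spin four-manifold $X$. Suppose that their classes are linearly independent over $\mathbb Q$, and that $[S_i]^2>2g(S_i)-2$ for all $i$. Then $X$ contains $k$ disjoint surfaces which violate the adjunction inequality.
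\end{lemma}

\begin{proof}
The intersection form is even, so any $S_i$ which does not already violate the inequality is a sphere of square zero. Suppose that $S_1$ is such a sphere. By independence, there is a surface $T$ with $[T]\cdot[S_1]=d>0$ and $[T]\cdot[S_i]=0$ for $i>1$. After adding handles to $T$, we may assume that it meets $S_1$ in exactly $d$ points and misses the other $S_i$.

Resolve the intersections of $T$ with $r$ parallel copies of $S_1$. The resulting surface $S_1'$ is disjoint from $S_2,\dots,S_k$, and
\[[S_1']^2=[T]^2+2rd,\qquad 2g(S_1')-2=2g(T)-2+2r(d-1).\]
For large $r$ it violates the adjunction inequality. Its class has positive square and is orthogonal to the others, so the classes remain independent. We repeat this for each sphere of square zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{genus}]
Necessity follows from Lemma~\ref{zero} and Corollary~\ref{count}.

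For sufficiency, recall that $K3$ contains three disjoint nuclei \cite{GM}. Each contains a sphere $C$ of square $-2$ and a torus $F$ of square $0$ which meet once, and which span a unimodular summand of the homology. Thus $X_{m,n}$ contains $3m$ nuclei and $n$ punctured copies of $S^2\times S^2$, all disjoint. Let $e\geq0$. In a copy of $S^2\times S^2$, the class $(1,e)$ is primitive, has square $2e$, and is represented by a sphere. In a nucleus, the class $[C]+(e+1)[F]$ is primitive, has square $2e$, and is represented by a surface of genus $e+1$.

Write $\alpha_i^2=2e_i$. Assign the indices $i$ to distinct pieces, using a copy of $S^2\times S^2$ whenever $2g_i-2<\alpha_i^2$. The hypotheses make this possible. Every index assigned to a nucleus has $g_i\geq e_i+1$. After adding trivial handles, we obtain disjoint surfaces of genera $g_i$ whose classes $\alpha_i'$ have square $2e_i$ and form part of a basis.

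We now use two classical theorems. First, in an even unimodular lattice containing $k+1$ orthogonal hyperbolic planes, every isometry between primitive sublattices of rank $k$ extends to the whole lattice \cite{James}, \cite[Theorem I.2.9]{BHPV}. Since $k<3m+n$, some automorphism of $H_2(X_{m,n};\Z)$ takes each $\alpha_i'$ to $\alpha_i$. Second, if $Z$ is closed and simply-connected with indefinite intersection form, then every automorphism of the intersection form of $Z\#(S^2\times S^2)$ is induced by a diffeomorphism \cite{Wall1}. Since $n\geq1$, this applies to $X_{m,n}$. The images of our surfaces under the resulting diffeomorphism are the required representatives.
\end{proof}

\subsection{Relation to the $11/8$ Conjecture}

\begin{proof}[Proof of Theorem~\ref{eleven}]
By Rokhlin's theorem and a choice of orientation, (a) says that every closed simply-connected spin four-manifold of signature $-16m\leq0$ has $b_2^+\geq3m$.

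Suppose that $X$ is a counterexample, with $b_2^+(X)=3m-c$ and $c>0$. Then $X\#c(S^2\times S^2)$ and $mK3$ have isomorphic intersection forms. By \cite{Wall2}, $X\#(c+n)(S^2\times S^2)\cong X_{m,n}$ for large $n$. So $X_{m,n}$ contains $n+c$ disjoint spheres of square $2$. This proves that (b) implies (a), one signature at a time.

Conversely, assume (a). Let $S_1,\dots,S_k\subset X_{m,n}$ be disjoint spheres with $[S_i]^2=2e_i>0$. In $Z_i=e_iK3$, let $S_i'$ be the connected sum of one section of an elliptic fibration from each summand. This is a sphere of square $-2e_i$. Its complement is simply-connected, because a nodal fiber is an immersed sphere meeting it once.

Remove tubular neighborhoods of the $S_i$ and $S_i'$, and glue the resulting boundaries in pairs. For the gluing, use the identification under which the two disk bundles form the Hirzebruch surface of degree $2e_i$. Call the resulting closed manifold $X'$. The Hirzebruch surface is spin and each disk bundle has a unique spin structure, so the spin structures on the boundaries agree and $X'$ is spin. The fundamental group of the complement of the $S_i$ is normally generated by meridians, so $X'$ is simply-connected by van Kampen's theorem.

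We glued along rational homology spheres, so $\sigma$ and $b_2^+$ are additive. With $e=\sum e_i$,
\[\sigma(X')=-16(m+e),\qquad b_2^+(X')=3(m+e)+n-k.\]
Applying (a) to $X'$ gives $k\leq n$.
\end{proof}

\end{document}
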